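\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,itemsep=3pt}

\title[Kakeya sets without minimal subsets]{Closed and Borel Kakeya Sets\\without Minimal Kakeya Subsets}
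\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liang Yu asked whether every Borel Kakeya set in the plane contains a
minimal Kakeya set. We answer this negatively with two theorems. The
first gives a counterexample that is closed and has Lebesgue measure
zero. The second realizes the transversals of an arbitrary Borel
hypergraph as the Kakeya subsets of a Borel Kakeya set. It follows that
every \(\Sigma^2_1\) sentence is equivalent in ZFC to an instance of
Yu's question. In particular, one explicit Borel Kakeya set contains a
minimal Kakeya set if and only if the continuum hypothesis holds.
Another contains minimal Kakeya sets, none of them analytic or
coanalytic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Call \(A\subseteq\R^2\) a \emph{Kakeya set} if it contains a full line
of every real slope, and a \emph{minimal} Kakeya set if, in addition,
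none of its proper subsets does. For example, the union of the
nonvertical lines through the origin is minimal. One would like to find
a minimal set inside any Kakeya set by discarding superfluous points.
Zorn's lemma does not apply, since along a decreasing chain the line of
a given slope may keep changing until none is left. Nor is it enough to
keep one line of each slope, because the union of the chosen lines may
contain further lines. The issue is whether a regularity hypothesis on
\(A\) removes these difficulties.

We show that it does not. Our first theorem gives a closed null Kakeya
set with no minimal Kakeya subset. Our second shows that the Kakeya
subsets of a Borel set can reproduce any Borel hitting-set problem, and
this determines the logical complexity of the existence of a minimal
one.

Small Kakeya sets go back to Besicovitch \cite{Bes28}, who constructed a
null set containing a unit segment in every direction. Kahane
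\cite{Kah69} obtained such sets by joining the points of two Cantor
sets, and Davies \cite{Dav71} proved that they always have Hausdorff
dimension two. Smallness with respect to inclusion is the subject of a
question of Liang Yu \cite[Problem~4.2]{OP26}, whose definitions we
follow:
\begin{quote}
Does every Borel Kakeya set \(A\) contain a minimal Kakeya set
\(B\subseteq A\)?
\end{quote}
The closest earlier result known to us is due to Yinghe Peng and is
reported with the problem: some Kakeya set contains no minimal Kakeya
set. No definability is claimed there for that example.

\begin{maintheorem}[A closed null counterexample]\label{thm:A}
There is a closed Kakeya set \(A\subseteq\R^2\) of Lebesgue measure zero
such that every Kakeya set \(B\subseteq A\) has the following
properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(B\) contains infinitely many of the points \((0,k)\),
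      \(k=1,2,\ldots\).
\item Deleting finitely many of these points from \(B\) leaves a Kakeya
      set.
\end{enumerate}
In particular, \(A\) contains no minimal Kakeya set.
\end{maintheorem}

No regularity is required of \(B\). Behind the theorem is a familiar
combinatorial example: the sets of integers that meet every tail of
\(\omega\) are the infinite ones, and none of them is minimal. The second
theorem allows any Borel family in place of the tails.

\begin{definition}[Hypergraphs]\label{def:hypergraph}
A \emph{hypergraph} is a set \(H\subseteq2^\omega\times2^\omega\) all of
whose sections \(H_d=\{s:(d,s)\in H\}\) are nonempty. These sections are
its \emph{edges}. A \emph{transversal} is a set \(T\subseteq2^\omega\)
that meets every edge.
\end{definition}

\begin{maintheorem}[Realization of hypergraphs]\label{thm:B}
Let \(H\) be a lightface \(\Delta^1_1\) hypergraph. There are
\(\Delta^1_1\) sets \(U\subseteq A\subseteq\R^2\) and a \(\Delta^1_1\)
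bijection \(p:2^\omega\to A\setminus U\), defined explicitly from \(H\),
such that the Kakeya subsets of \(A\) are exactly the sets
\[
             U\cup p[T],\qquad T\text{ a transversal of }H.
\]
In particular, \(A\) is a Kakeya set, and its minimal Kakeya subsets
correspond bijectively to the minimal transversals of \(H\). The
statement relativizes to any real parameter, and so applies to every
Borel hypergraph.
\end{maintheorem}

A \(\Sigma^2_1\) sentence has the form
\((\exists Y\subseteq2^\omega)\,\psi\), where \(\psi\) is a formula of
second-order arithmetic that may also use the atomic formulas
\(z\in Y\). Minimality of a Kakeya set can be tested by deleting one
point at a time. Hence the assertion that a given \(\Delta^1_1\) set
contains a minimal Kakeya set is \(\Sigma^2_1\). This bound is exact.

\begin{corollary}[Exact complexity]\label{cor:complete}
From each \(\Sigma^2_1\) sentence \(\varphi\) one can write down a
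\(\Delta^1_1\) definition of a Kakeya set \(A_\varphi\) such that ZFC
proves
\[
 \varphi\quad\Longleftrightarrow\quad
 A_\varphi\text{ contains a minimal Kakeya set}.
\]
In particular, this holds when \(\varphi\) is the continuum hypothesis.
\end{corollary}

The definition of \(A_\varphi\) is the same in every model. Thus Yu's
question, asked of one explicit Borel set, can be independent of ZFC.
Even when minimal subsets provably exist, they need not be simple.

\begin{corollary}[No simple minimal subsets]\label{cor:ultrafilter}
There is a \(\Delta^1_1\) Kakeya set that contains minimal Kakeya sets,
none of which is analytic or coanalytic.
\end{corollary}

The geometric input for Theorem~\ref{thm:A} is Kahane's construction,
together with the visibility theorem of Simon and Solomyak \cite{SS06}.
For Theorem~\ref{thm:B} we use von Neumann's algebraically independent
numbers \cite{vN28}, and let each auxiliary slope encode the steps that
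led to its introduction. Lowering complexity by making an object encode
its own construction is a technique familiar from Miller's coanalytic
examples \cite{Mil89}; Horowitz and Shelah \cite{HS24} used coding to
obtain a Borel example. Our definability argument recovers a witness
from a finite support and then bounds the existential quantifier
hyperarithmetically, as Wang \cite[Section~5]{Wan26} does for generated
closures.

The two proofs have a common plan. We mark some points on the vertical
axis and draw \emph{special} lines through them, with several special
lines allowed for each special slope. We then cover each special line,
apart from its marked point, by auxiliary lines, each of which is the
only line of its slope in \(A\). A Kakeya subset must contain all these
auxiliary lines. It therefore contains a special line exactly when it
contains the corresponding marked point. The main task is to show that
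the union contains no unintended line. In Theorem~\ref{thm:A} this is
done by measure, and in Theorem~\ref{thm:B} by transcendence.

Section~\ref{sec:prelim} states the results that we quote.
Sections~\ref{sec:cantor} and~\ref{sec:constraints} prepare the families
of lines and the hypergraphs needed later. Theorem~\ref{thm:A} is proved
in Section~\ref{sec:A}, and Theorem~\ref{thm:B} and its corollaries in
Section~\ref{sec:B}. Section~\ref{sec:remarks} records some complements
and what remains open.

\section{Preliminaries}\label{sec:prelim}

For \(\alpha,c\in\R\), write
\[
                 L(\alpha,c)=\{(x,\alpha x+c):x\in\R\}
\]
for the line of slope \(\alpha\) and intercept \(c\). Its distance from
the origin is at least \(|c|/(1+|\alpha|)\). If \(D\subseteq\R^2\) is
compact, then \(\bigcup_{(\alpha,c)\in D}L(\alpha,c)\) is closed.

\begin{convention}
Lines are nonvertical unless stated otherwise. A subset of a line is
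\emph{null} if it has length zero. The coordinates of \(z\in\R^2\) are
denoted by \(x(z)\) and \(y(z)\).
\end{convention}

\begin{theorem}[Simon--Solomyak \cite{SS06}]\label{thm:SS}
Let \(\Lambda\subseteq\R^2\) be a self-similar set of Hausdorff dimension
one that satisfies the open set condition and is not contained in any
straight line. For every \(z_0\in\R^2\), the set
\[
 \left\{\frac{z-z_0}{|z-z_0|}:z\in\Lambda\setminus\{z_0\}\right\}
\]
has length zero in the unit circle.
\end{theorem}

We need this only for the four-corner Cantor set.

\begin{theorem}[von Neumann \cite{vN28}]\label{thm:vN}
The numbers
\[
 \sum_{n=0}^\infty\frac{2^{2^{\lfloor\rho n\rfloor}}}{2^{2^{n^2}}},
 \qquad\rho>0,
\]
are distinct and algebraically independent over \(\Q\).
\end{theorem}

Composing this map with a computable injection, we obtain a
\(\Delta^1_1\) injection
\begin{equation}\label{eq:t}
             t:\bigcup_{n\geq1}(2^\omega)^n\longrightarrow\R
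\end{equation}
whose range \(P\) is algebraically independent. We fix \(t\) and \(P\)
throughout.

\begin{lemma}[Finite support]\label{lem:support}
For every finite \(E\subseteq\R\) there is a finite \(F\subseteq P\) such
that each \(u\in P\setminus F\) is transcendental over
\(\Q\bigl(E\cup(P\setminus\{u\})\bigr)\).
\end{lemma}

\begin{proof}
Choose a transcendence basis \(E_0\subseteq E\) of \(\Q(P\cup E)\) over
\(\Q(P)\). There is a finite \(F\subseteq P\) such that every element of
\(E\) is algebraic over \(\Q(E_0\cup F)\). For \(u\in P\setminus F\), the
field in the statement is algebraic over
\(\Q\bigl(E_0\cup(P\setminus\{u\})\bigr)\), and \(u\) is transcendental
over the latter field.
\end{proof}

We call such an \(F\) a \emph{support} of \(E\). The next fact is
standard.

\begin{lemma}\label{lem:projection}
Suppose that \(R(z,w)\) is \(\Delta^1_1\) and that \(\{w:R(z,w)\}\) is
countable for every \(z\). Then \((\exists w)\,R(z,w)\) is
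\(\Delta^1_1\). This relativizes to any real parameter.
\end{lemma}

\begin{proof}
The projection is \(\Sigma^1_1\). By the effective perfect set theorem
\cite[4F.1]{Mos09}, every witness \(w\) is \(\Delta^1_1(z)\). The
equivalent condition \((\exists w\in\Delta^1_1(z))\,R(z,w)\) is
\(\Pi^1_1\) by \cite[4D.3]{Mos09}.
\end{proof}

\section{Cantor families of lines}\label{sec:cantor}

Here we describe two affine versions of Kahane's family. One covers a
given segment, and the other supplies a given interval of slopes. Put
\[
 C=\Bigl\{\sum_{i\geq1}\varepsilon_i4^{-i}:
                    \varepsilon_i\in\{0,1\}\Bigr\},
 \qquad
 \Theta=\{(2u+v,\ u+2v):u,v\in C\}.
\]

\begin{lemma}\label{lem:theta}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each coordinate projection maps the compact set \(\Theta\) onto
      \([0,1]\), with fibers of size at most two.
\item If \((\xi,\kappa)\in\Theta\) and \(\xi\) is irrational, then no
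      other point of \(\Theta\) has second coordinate \(\kappa\).
\item Let \(\Theta'\) be the image of \(\Theta\) under an invertible
      affine map, and let \((\xi_0,\kappa_0)\notin\Theta'\). Then
      \[
       \{Y\in\R:\xi+\kappa Y=\xi_0+\kappa_0Y
                    \text{ for some }(\xi,\kappa)\in\Theta'\}
      \]
      is null.
\end{enumerate}
\end{lemma}

\begin{proof}
If \(u\) and \(v\) have digits \(\varepsilon_i\) and \(\eta_i\), then
\(2u+v\) and \(u+2v\) have base-four digits \(2\varepsilon_i+\eta_i\) and
\(\varepsilon_i+2\eta_i\). Either sequence is arbitrary, and the other is
obtained from it by exchanging the digits \(1\) and \(2\). This proves
(a). If \(\xi\) is irrational, neither sequence is eventually periodic.
Then \(\kappa\) is irrational and has a unique expansion, which proves
(b).

The set \(C\times C\) is the attractor of the four maps
\(z\mapsto(z+e)/4\), \(e\in\{0,1\}^2\). They satisfy the open set
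condition with the open unit square, so Theorem~\ref{thm:SS} applies.
The set \(\Theta'\) is an invertible affine image of \(C\times C\), and
an invertible linear map induces a diffeomorphism of the circle of
directions. Hence the directions from \((\xi_0,\kappa_0)\) to \(\Theta'\)
form a set of length zero. For \(Y,\xi,\kappa\) as in (c), we have
\(\kappa\ne\kappa_0\), since otherwise also \(\xi=\xi_0\). Thus
\(Y=-(\xi-\xi_0)/(\kappa-\kappa_0)\) is a smooth function of the
direction, and (c) follows.
\end{proof}

\begin{definition}[Blocks and fillers]\label{def:blocks}
Let \(I=[a,b]\) with \(a<b\), and let \(N>0\). For a line \(m=L(n,k)\),
the \emph{block} \(\cB(m,I,N)\) consists of the lines
\[
 L\Bigl(n+\frac1\kappa,\ k-\frac\xi\kappa\Bigr),
 \qquad \xi=a+(b-a)\xi',\quad\kappa=N+\kappa',\quad
 (\xi',\kappa')\in\Theta.
\]
The \emph{filler} \(\cF(I,N)\) consists of the lines
\[
 L\bigl(a+(b-a)\kappa',\ -N-\xi'\bigr),
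 \qquad(\xi',\kappa')\in\Theta.
\]
\end{definition}

\begin{proposition}\label{prop:blocks}
Let \(\cB=\cB(m,I,N)\) and \(\cF=\cF(I,N)\) be as above.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The slopes of the lines of \(\cB\) fill the interval
      \([n+1/(N+1),\,n+1/N]\).
\item If \(x\in I\) and \((x-a)/(b-a)\) is irrational, then the point of
      \(m\) with abscissa \(x\) lies on a line of \(\cB\) whose slope
      occurs only once in \(\cB\).
\item A line outside \(\cB\) whose slope differs from \(n\) meets
      \(\bigcup\cB\) in a null set.
\item Every point of \(L(n,c)\cap\bigcup\cB\) has abscissa
      \(\xi+(c-k)\kappa\) for some \(\xi\in I\) and
      \(\kappa\in[N,N+1]\).
\item The slopes of the lines of \(\cF\) fill \(I\), and each occurs at
      most twice. A line outside \(\cF\) meets \(\bigcup\cF\) in a null
      set.
\end{enumerate}
\end{proposition}

\begin{proof}
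Use the affine coordinates \(x\) and \(Y=y-nx-k\). Then \(m\) has equation
\(Y=0\), and the lines of \(\cB\) have equations \(x=\xi+\kappa Y\). Parts
(a) and (b) follow from the corresponding parts of
Lemma~\ref{lem:theta}. Part (d) follows by putting \(Y=c-k\). A line of
slope other than \(n\) has an equation \(x=\xi_0+\kappa_0Y\), and \(Y\)
is an affine parameter on it. Lemma~\ref{lem:theta}(c) therefore gives
(c).

The pairs (intercept, slope) of the lines of \(\cF\) form an invertible
affine image of \(\Theta\). Part (e) follows from
Lemma~\ref{lem:theta}(a) and (c), with \(Y=x\).
\end{proof}

\section{Coded constraint systems}\label{sec:constraints}

Being a transversal is preserved by passing to supersets. In this
section we use minimality to express conditions that are not monotone.

\begin{definition}\label{def:system}
A \emph{constraint system} consists of a \(\Delta^1_1\) set
\(\Gamma\subseteq2^\omega\) and a \(\Delta^1_1\) assignment of a
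\emph{forbidden pattern}
\[
 (x_i^\gamma,\varepsilon_i^\gamma)_{i\in\omega}
                     \in(2^\omega\times\{0,1\})^\omega
\]
to each \(\gamma\in\Gamma\). A function \(f:2^\omega\to\{0,1\}\) is a
\emph{solution} if, for every \(\gamma\in\Gamma\), there is \(i\) with
\(f(x_i^\gamma)\ne\varepsilon_i^\gamma\).
\end{definition}

Finite patterns are included by repeating their entries.

\begin{proposition}\label{prop:system}
From a constraint system one can define a \(\Delta^1_1\) hypergraph
\(H\), with edges contained in a computable copy of
\(2^\omega\times\omega\times\{0,1\}\), such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if the system has a solution, then \(H\) has a minimal
      transversal;
\item if \(T\) is a minimal transversal of \(H\), then
      \[
       \{x:(x,n,1)\in T\text{ for all but finitely many }n\}
      \]
      has a solution as its characteristic function.
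\end{enumerate}
\end{proposition}

\begin{proof}
Identify \((x,n,\varepsilon)\) with the sequence \(0^n1\varepsilon x\).
Take the following edges.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item \(\{(x,n,0),(x,n,1)\}\), for \(x\in2^\omega\) and \(n\in\omega\).
\item \(\{(x,n,0):n\in I_0\}\cup\{(x,n,1):n\in I_1\}\), for
      \(x\in2^\omega\) and infinite \(I_0,I_1\subseteq\omega\).
\item \(\{(x_i^\gamma,n,1-\varepsilon_i^\gamma):
      i\in\omega,\ n\geq h(i)\}\), for \(\gamma\in\Gamma\) and
      \(h\in\omega^\omega\).
\end{enumerate}
Code the type and parameters of an edge by a real \(d\), and assign one
fixed edge of type (E1) to all reals that are not codes. The resulting
hypergraph is \(\Delta^1_1\).

If \(f\) is a solution, then \(\{(x,n,f(x)):x\in2^\omega,\ n\in\omega\}\)
meets every edge. Each of its elements is its only element in some edge
of type (E1), so it is minimal. This proves (a).

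Now let \(T\) be a minimal transversal. Given an edge \(e\) of type (E2)
or (E3) and a vertex \(v\), there is an edge contained in
\(e\setminus\{v\}\): shrink \(I_0\) and \(I_1\), or increase \(h\). Hence
\(T\setminus\{v\}\) still meets all edges of these two types. Since the
edges of type (E1) are pairwise disjoint, minimality implies that \(T\)
contains exactly one element \((x,n,g(x,n))\) of each.

Fix \(x\). If both sets \(I_\varepsilon=\{n:g(x,n)\ne\varepsilon\}\) were
infinite, \(T\) would miss an edge of type (E2). Thus \(g(x,\cdot)\) is
eventually constant, with value \(f(x)\), and \(f\) is the characteristic
function in (b). Suppose that
\(f(x_i^\gamma)=\varepsilon_i^\gamma\) for some \(\gamma\in\Gamma\) and all
\(i\). Let \(h(i)\) be the least number from which \(g(x_i^\gamma,\cdot)\)
is constant. Then \(T\) misses the edge of type (E3) given by \(\gamma\)
and \(h\), a contradiction. So \(f\) is a solution.
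\end{proof}

\begin{lemma}\label{lem:skolem}
From each \(\Sigma^2_1\) sentence \(\varphi\) one can define a constraint
system which, provably in ZFC, has a solution if and only if
\(\varphi\) holds.
\end{lemma}

\begin{proof}
Put \(\varphi\) in the prenex form
\[
 (\exists Y\subseteq2^\omega)\,
 \forall z_1\exists w_1\cdots\forall z_r\exists w_r\ \theta.
\]
Here \(z_j,w_j\) range over \(2^\omega\), and \(\theta\) has only number
quantifiers and refers to \(Y\) only through the \(2r\) statements
\(z_j\in Y\) and \(w_j\in Y\). By the axiom of choice, \(\varphi\) holds
exactly when there are \(Y\) and functions
\(g_j:(2^\omega)^j\to2^\omega\) such that \(\theta\) holds whenever
\(w_j=g_j(z_1,\ldots,z_j)\) for all \(j\).

Embed \(2^\omega\) and the sets \((2^\omega)^j\times\omega\),
\(1\leq j\leq r\), computably into \(2^\omega\) with disjoint ranges.
A function \(f:2^\omega\to\{0,1\}\) then lists the characteristic function
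of a set \(Y\) and the bits of functions \(g_1,\ldots,g_r\). Every such
tuple is listed by some \(f\).

For each \((\bar z,\bar w)\), and each assignment of truth values to the
\(2r\) statements that makes \(\theta\) false, forbid the following
pattern: \(Y\) gives these truth values, and
\[
       g_j(z_1,\ldots,z_j)(n)=w_j(n)
       \qquad(1\leq j\leq r,\ n\in\omega).
\]
The set of these parameters is arithmetic, and the pattern is computable
from its parameters. A function is a solution exactly when it lists a
witness \((Y,g_1,\ldots,g_r)\) for \(\varphi\).
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

In this section the marked points are \(p_k=(0,k)\) for integers
\(k\geq1\). The special lines are
\[
      m_{n,k}=L(n,k),\qquad n,k\in\omega,\quad n\geq1,\quad k\geq n^2.
\]
Let \(\mathcal I\) be the countable set of intervals \([a,b]\) such that
\(0\notin[a,b]\), \(b-a\) is a positive rational, and
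\(a\in\Q\cup(\Q+\sqrt2)\). Every \(x\ne0\) lies in some
\([a,b]\in\mathcal I\) for which \((x-a)/(b-a)\) is irrational: take
\(a\in\Q\) if \(x\) is irrational, and \(a\in\Q+\sqrt2\) otherwise.

Enumerate as \((n_i,k_i,I_i)_{i\geq1}\) all triples in which
\(m_{n_i,k_i}\) is a special line and \(I_i\in\mathcal I\). Put
\(R_i=\max_{x\in I_i}|x|\), and choose integers \(N_i\) with
\begin{equation}\label{eq:growth}
            N_i\geq2i(k_i+R_i),\qquad N_{i+1}\geq N_i^5.
\end{equation}
Let \(\cB_i=\cB(m_{n_i,k_i},I_i,N_i)\), and let \(J_i\) be its interval of
slopes. Since \(0\notin I_i\), every \(L(\alpha,c)\in\cB_i\) satisfies
\begin{equation}\label{eq:near}
 0<\alpha-n_i\leq\frac1{2i},\qquad 0<|c-k_i|\leq\frac1{2i}.
\end{equation}
In particular, no \(J_i\) contains an integer. The intervals \(J_i\) are
pairwise disjoint, because \(N_{i+1}>N_i+1\).

By \eqref{eq:near}, the set
\[
                  S=\{1,2,\ldots\}\cup\bigcup_{i\geq1}J_i
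\]
is closed. Write \(\R\setminus S\) as a union of nondegenerate compact
intervals \(J'_j\), \(j\geq1\), with disjoint interiors. Put
\[
 M_j=j\Bigl(1+\max_{\alpha\in J'_j}|\alpha|\Bigr),
 \qquad\cF_j=\cF(J'_j,M_j).
\]
Let \(\cL\) consist of the special lines and the lines of all \(\cB_i\) and
\(\cF_j\), and define \(A=\bigcup\cL\). Every slope occurs in \(\cL\), so
\(A\) is a Kakeya set.

\begin{lemma}\label{lem:closed}
The set \(A\) is closed.
\end{lemma}

\begin{proof}
Let \(A_{n,k}\) be the union of \(m_{n,k}\) and the lines of those
\(\cB_i\) for which \((n_i,k_i)=(n,k)\). The parameter sets of these
blocks are compact and converge to \((n,k)\), by \eqref{eq:near}. Hence
\(A_{n,k}\) is the union of a compact family of lines, and is closed. Its
distance from the origin is at least
\[
                 \frac{k-1/2}{n+2}\geq\frac{\sqrt k}{6}.
\]
For each \(k\) only finitely many \(n\) occur. Each \(\bigcup\cF_j\) is
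closed and has distance at least \(j\) from the origin. Thus \(A\) is a
locally finite union of closed sets.
\end{proof}

\begin{lemma}[No further lines]\label{lem:A-lines}
Every line contained in \(A\) belongs to \(\cL\). Moreover, \(A\) has
Lebesgue measure zero.
\end{lemma}

\begin{proof}
Let \(\ell=L(\alpha,c)\notin\cL\). Each special line meets \(\ell\) in at
most one point. By Proposition~\ref{prop:blocks}(c) and (e), the fillers
and the blocks with \(n_i\ne\alpha\) together cover a null subset of
\(\ell\). If \(\alpha\) is not a positive integer, it follows that
\(\ell\cap A\) is null. Only countably many horizontal lines belong to
\(\cL\), so Fubini's theorem shows that \(A\) has measure zero.

Suppose now that \(\alpha=n\) is a positive integer. It suffices to find a
segment of \(\ell\) missed by all blocks with \(n_i=n\). Since \(\ell\) is
not special,
\[
        \delta=\min\{|c-k|:k\in\omega,\ k\geq n^2\}>0.
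\]
Let \(n_i=n\), and let \(x\) be the abscissa of a point of
\(\ell\cap\bigcup\cB_i\). Proposition~\ref{prop:blocks}(d) and
\eqref{eq:growth} give
\[
 \Bigl(\delta-\frac1{2i}\Bigr)N_i\leq|x|
 \leq\frac{N_i}{2i}+2N_i\Bigl(|c|+\frac{N_i}{2i}\Bigr).
\]
Hence there is \(i_0\) such that \(N_i^{1/2}\leq|x|\leq N_i^2\) whenever
\(i\geq i_0\). The blocks with \(n_i=n\) and \(i<i_0\) contribute a
bounded set of abscissas. For sufficiently large \(j\), we therefore have
\(|x|\leq N_j^2\) when \(i\leq j\), and
\(|x|\geq N_{j+1}^{1/2}\geq N_j^{5/2}\) when \(i>j\). The segment of
\(\ell\) over \((N_j^2,N_j^{5/2})\) is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By the two lemmas, \(A\) is closed and null. Let \(B\subseteq A\) be a
Kakeya set. We claim that
\begin{equation}\label{eq:forced}
       m_{n,k}\setminus\{p_k\}\subseteq B
       \qquad\text{for every special line }m_{n,k}.
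\end{equation}
Let \(z\in m_{n,k}\) have abscissa \(x\ne0\). Choose \(i\) such that
\((n_i,k_i)=(n,k)\), \(x\in I_i=[a,b]\), and \((x-a)/(b-a)\) is
irrational. By Proposition~\ref{prop:blocks}(b), \(z\) lies on a line
\(\ell\in\cB_i\) whose slope occurs only once in \(\cB_i\). No line of
\(\cL\setminus\cB_i\) has slope in \(J_i\). By Lemma~\ref{lem:A-lines},
\(\ell\) is the only line of its slope contained in \(A\). Hence
\(\ell\subseteq B\), which proves \eqref{eq:forced}.

For each integer \(n\geq1\), the set \(B\) contains a line of slope \(n\).
By Lemma~\ref{lem:A-lines}, this line is \(m_{n,k}\) for some
\(k\geq n^2\). Thus \(p_k\in B\) for infinitely many \(k\), proving (1).

Let \(B'\) be obtained from \(B\) by deleting finitely many marked points.
The lines of the blocks have noninteger intercepts, by \eqref{eq:near},
and those of the fillers have negative intercepts. None of them passes
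through a marked point. So \(B'\) still contains a line of every slope
that is not a positive integer. For a positive integer \(n\), choose
\(k\geq n^2\) with \(p_k\in B'\). Then \(m_{n,k}\subseteq B'\) by
\eqref{eq:forced}. This proves (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Fix a \(\Delta^1_1\) hypergraph \(H\). With \(t\) as in \eqref{eq:t}, put
\[
      b_d=t(d),\qquad a_s=t(s,s),\qquad p(s)=(0,a_s)
      \qquad(d,s\in2^\omega).
\]
The special lines are now \(m_{d,s}=L(b_d,a_s)\), for \((d,s)\in H\).

Most slopes will be represented by lines through the origin. When a slope
is used for another purpose, its line through the origin is withdrawn.
This exposes points of special lines, which must be covered using further
slopes. The following sequences record this process.

Let \(W\) consist of the sequences
\[
            w=(d_0,d_1,s_1,\ldots,d_n,s_n),\qquad n\geq0,
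\]
such that \((d_i,s_i)\in H\) for \(1\leq i\leq n\), and \(d_1\ne d_0\) if
\(n\geq1\). Let \(W^+\) consist of those with \(n\geq1\). Put
\[
 \Sigma=t[W]=\{b_d:d\in2^\omega\}\cup t[W^+].
\]
The union on the right is disjoint.

Let \(w\in W^+\) end with \((d,s)\), and let \(w^-\) be \(w\) with these
two entries removed. Then \(t(w^-)\ne b_d\), so \(L(t(w^-),0)\) meets
\(m_{d,s}\) in a single point \(q_w\), with
\begin{equation}\label{eq:qw}
                 x(q_w)=\frac{a_s}{t(w^-)-b_d}\ne0.
\end{equation}
The sequences \(w^-\), \((d)\) and \((s,s)\) are shorter than \(w\). Hence
both coordinates of \(q_w\) belong to \(\Q(P\setminus\{t(w)\})\). Let
\(\ell_w\) be the line through \(q_w\) of slope \(t(w)\), and define
\[
 U=\bigcup_{\alpha\in\R\setminus\Sigma}L(\alpha,0)
       \ \cup\bigcup_{w\in W^+}\ell_w,
 \qquad A=U\cup p[2^\omega].
\]

\begin{lemma}[Recovery from a point]\label{lem:recovery}
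\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(z\in\ell_w\) and \(t(w)\) is transcendental over the field
      generated by the coordinates of \(z\) and \(q_w\), then \(z=q_w\).
\item Each point of the plane lies on \(\ell_w\) for only finitely many
      \(w\in W^+\).
\item The sets \(U\) and \(A\) are \(\Delta^1_1\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the equation
\(y(z)-y(q_w)=t(w)\bigl(x(z)-x(q_w)\bigr)\).

For (b), let \(F\) be a support of the coordinates of \(z=(x,y)\). Only
finitely many \(w\) satisfy \(t(w)\in F\). If \(z\in\ell_w\) and
\(t(w)\notin F\), then \(z=q_w\) by (a). In this case \(x\ne0\), and the
equation \(t(w^-)=y/x\) determines \(w^-\). If \(w\) ends with \((d,s)\),
then \(y=b_dx+a_s\). Thus \(a_s\in\Q(x,y,b_d)\) and
\(b_d\in\Q(x,y,a_s)\), which forces \(a_s,b_d\in F\). Only finitely many
pairs \((d,s)\) are possible.

For (c), the set \(W\) is \(\Delta^1_1\). Since \(t\) is injective,
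Lemma~\ref{lem:projection} shows that \(\Sigma\) and \(p[2^\omega]\) are
\(\Delta^1_1\). The first union in the definition of \(U\) is
\[
           \{(0,0)\}\cup\{(x,y):x\ne0,\ y/x\notin\Sigma\}.
\]
The second is the projection of the \(\Delta^1_1\) relation
``\(w\in W^+\) and \(z\in\ell_w\)''. By (b),
Lemma~\ref{lem:projection} applies to this relation too.
\end{proof}

\begin{lemma}\label{lem:cover}
No point \(p(s)\) belongs to \(U\). For every \((d,s)\in H\), we have
\(m_{d,s}\setminus\{p(s)\}\subseteq U\).
\end{lemma}

\begin{proof}
Since \(a_s\ne0\), the point \(p(s)\) lies on no line through the origin.
Its coordinates belong to \(\Q(P\setminus\{t(w)\})\) for every
\(w\in W^+\). If \(p(s)\in\ell_w\), Lemma~\ref{lem:recovery}(a) gives
\(p(s)=q_w\), contrary to \eqref{eq:qw}.

Let \(z=(x,y)\in m_{d,s}\) with \(x\ne0\), and put \(\alpha=y/x\). Then
\(\alpha\ne b_d\). If \(\alpha\notin\Sigma\), then
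\(z\in L(\alpha,0)\subseteq U\). Otherwise \(\alpha=t(v)\) for some
\(v\in W\) with \(v\ne(d)\). Appending \((d,s)\) to \(v\) gives a sequence
\(w\in W^+\), and \(z=q_w\in\ell_w\).
\end{proof}

\begin{lemma}[No further lines]\label{lem:B-lines}
The lines contained in \(A\) are exactly
\[
 L(\alpha,0)\quad(\alpha\notin\Sigma),\qquad
 \ell_w\quad(w\in W^+),\qquad
 m_{d,s}\quad((d,s)\in H).
\]
\end{lemma}

\begin{proof}
These lines lie in \(A\), by the definition of \(A\) and
Lemma~\ref{lem:cover}. Suppose that another line \(\ell=L(\alpha,c)\)
lies in \(A\).

First let \(c=0\), so that \(\alpha\in\Sigma\). The point
\((\sqrt2,\alpha\sqrt2)\) is not on the vertical axis and lies on no
other line through the origin. Hence it lies on some \(\ell_w\). The
distinct lines \(\ell\) and \(\ell_w\) have slopes and intercepts in
\(\Q(P)\), so \(\sqrt2\in\Q(P)\). This is impossible, since \(\Q(P)\) is
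a purely transcendental extension of \(\Q\).

Now let \(c\ne0\), and let \(F\) be a support of \(\{\alpha,c\}\). For
\(e\in2^\omega\) with \(b_e\notin F\), we have \(b_e\ne\alpha\). Thus
\(\ell\) meets \(L(b_e,0)\) in the point
\[
                 z_e=\frac{c}{b_e-\alpha}\,(1,b_e).
\]
These points are pairwise distinct. Each of the finitely many lines
\(\ell_w\) with \(t(w)\in F\) meets \(\ell\) at most once. Fix \(e\) such
that \(b_e\notin F\) and \(z_e\) lies on none of these lines.

Since \(x(z_e)\ne0\) and \(b_e\in\Sigma\), the point \(z_e\in A\) must lie
on some \(\ell_w\), and then \(t(w)\notin F\). The coordinates of \(z_e\)
and \(q_w\) belong to
\(\Q\bigl(\{\alpha,c\}\cup(P\setminus\{t(w)\})\bigr)\). By
Lemma~\ref{lem:recovery}(a), \(z_e=q_w\). In particular, \(z_e\) lies on a
special line \(m_{d,s}\). We have \(d\ne e\), since otherwise \(m_{d,s}\)
would be disjoint from \(L(b_e,0)\). From \(z_e\in\ell\cap m_{d,s}\) we
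obtain
\[
                 (b_d-\alpha)\,c=(c-a_s)(b_e-\alpha).
\]
As \(b_e\notin F\), the number \(b_e\) is transcendental over
\(\Q(\alpha,c,b_d,a_s)\). Hence \(c=a_s\), and then \(\alpha=b_d\). Thus
\(\ell=m_{d,s}\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:recovery} and~\ref{lem:cover}, the sets \(U\) and \(A\)
are \(\Delta^1_1\), and \(p\) is a \(\Delta^1_1\) bijection onto
\(A\setminus U\). By Lemma~\ref{lem:B-lines}, \(A\) contains exactly one
line of each slope outside \(\{b_d:d\in2^\omega\}\), and the union of
these lines is \(U\). Every Kakeya subset of \(A\) therefore has the form
\(U\cup p[T]\) for some \(T\subseteq2^\omega\).

The lines of slope \(b_d\) in \(A\) are the lines \(m_{d,s}\) with
\(s\in H_d\). By Lemma~\ref{lem:cover}, such a line lies in
\(U\cup p[T]\) exactly when \(s\in T\). Hence \(U\cup p[T]\) is a Kakeya
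set exactly when \(T\) meets every \(H_d\).

The definability of \(H\) was used only in Lemma~\ref{lem:recovery}(c),
whose proof relativizes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Apply Lemma~\ref{lem:skolem}, Proposition~\ref{prop:system} and
Theorem~\ref{thm:B} in succession. Each step is an explicit definition,
and the resulting Kakeya set has a minimal Kakeya subset exactly when
\(\varphi\) holds. The continuum hypothesis is equivalent to the
\(\Sigma^2_1\) assertion that \(2^\omega\) has a linear order in which
every element has only countably many predecessors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ultrafilter}]
Identify \(2^\omega\) with \(\mathcal P(\omega)\), and forbid the following
finite patterns:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(f(x)=1\), for \(x\) finite;
\item \(f(x)=f(\omega\setminus x)=0\), for \(x\subseteq\omega\);
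\item \(f(x)=f(y)=1\) and \(f(z)=0\), for \(x\cap y\subseteq z\).
\end{enumerate}
The solutions are the characteristic functions of nonprincipal
ultrafilters. Let \(A\) be the set obtained from this system by
Proposition~\ref{prop:system} and Theorem~\ref{thm:B}. It contains a
minimal Kakeya set. For any minimal Kakeya set \(B\subseteq A\), the family
\[
       \{x:p(x,n,1)\in B\text{ for all but finitely many }n\}
\]
is a nonprincipal ultrafilter. If \(B\) were analytic or coanalytic, this
family would be too. Such sets have the Baire property, and nonprincipal
ultrafilters do not; see \cite{Kec95}.
\end{proof}

\section{Remarks and questions}\label{sec:remarks}

\begin{remark}[Finitely many lines of each slope]
If a Kakeya set contains only finitely many lines of each slope, then it
contains a minimal Kakeya set. Indeed, along a chain of Kakeya subsets
the available lines of a fixed slope form a chain of nonempty finite
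sets. The intersection of the chain is therefore a Kakeya set, and Zorn's
lemma applies. In the set of Theorem~\ref{thm:A}, this finiteness fails
only at the positive integer slopes, and each of those has just countably
many lines.
\end{remark}

\begin{remark}[The vertical direction]
Theorem~\ref{thm:A} remains true if Kakeya sets are also required to
contain a vertical line. Add the line \(x=1\) to \(A\). The proof of
Lemma~\ref{lem:A-lines} shows that each nonvertical line outside \(\cL\)
has infinitely many points outside \(A\), so no new nonvertical line
appears. The enlarged set omits the origin, so none of its vertical lines
passes through a marked point. The rest of the proof is unchanged.
\end{remark}

The sets of Theorem~\ref{thm:B} contain almost every line through the
origin. Thus we have not combined the conclusions of the two theorems.

\begin{question}
Can the sets \(A_\varphi\) of Corollary~\ref{cor:complete} be chosen closed
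and null?
\end{question}

Our proof of Theorem~\ref{thm:A} uses the fact that the special lines of
a fixed slope leave every bounded set. It does not address the version
of the problem for segments.

\begin{question}
Let \(A\subseteq\R^2\) be compact and contain a unit segment in every
direction. Must some subset of \(A\) be minimal among all sets that contain
a unit segment in every direction?
\end{question}

\begin{thebibliography}{Wan26}

\bibitem[Bes28]{Bes28}
A.~S. Besicovitch, \emph{On Kakeya's problem and a similar one},
Math. Z. \textbf{27} (1928), 312--320.

\bibitem[Dav71]{Dav71}
R.~O. Davies, \emph{Some remarks on the Kakeya problem},
Proc. Cambridge Philos. Soc. \textbf{69} (1971), 417--421.

\bibitem[HS24]{HS24}
H.~Horowitz and S.~Shelah, \emph{A Borel maximal eventually different
family}, Ann. Pure Appl. Logic \textbf{175} (2024).

\bibitem[Kah69]{Kah69}
J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits lin\'eaires},
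Enseign. Math. (2) \textbf{15} (1969), 185--192.

\bibitem[Kec95]{Kec95}
A.~S. Kechris, \emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem[Mil89]{Mil89}
A.~W. Miller, \emph{Infinite combinatorics and definability},
Ann. Pure Appl. Logic \textbf{41} (1989), 179--203.

\bibitem[Mos09]{Mos09}
Y.~N. Moschovakis, \emph{Descriptive Set Theory}, 2nd ed.,
Mathematical Surveys and Monographs, vol.~155, American Mathematical
Society, 2009.

\bibitem[OP26]{OP26}
G.~Barmpalias, S.~Gao, J.~He, T.~Kihara, A.~Nies, T.~Slaman, C.-M. Tran,
D.~Turetsky, P.~Welch, L.~Yu and H.~Zhang,
\emph{Open problems in mathematical logic}, preprint, 2026,
arXiv:2608.26628.

\bibitem[SS06]{SS06}
K.~Simon and B.~Solomyak, \emph{Visibility for self-similar sets of
dimension one in the plane}, Real Anal. Exchange \textbf{32} (2006/07),
67--78.

\bibitem[vN28]{vN28}
J.~von Neumann, \emph{Ein System algebraisch unabh\"angiger Zahlen},
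Math. Ann. \textbf{99} (1928), 134--141.

\bibitem[Wan26]{Wan26}
Y.~Wang, \emph{Coanalytic closures and bases of prescribed Hausdorff
dimension}, preprint, 2026, arXiv:2610.09707.

\end{thebibliography}
\end{document}
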